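\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\SI}{\mathbb{S}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\half}{\tfrac12}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Word lengths that are intersection numbers]{The word lengths in surface groups that are intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact orientable surface with $\chi(\Sigma)<0$. Erlandsson showed that the word length of a simple generating set of $\pi_1(\Sigma)$ is an intersection number. We determine all finite generating sets with this property. They are obtained from a simple generating set by adding all the diagonals of some of its complementary discs. More generally, the stable word length of a generating set $S$ is the intersection number with a geodesic current if and only if $S$ lies between the sphere and the ball of some radius in one of these word metrics. In particular, up to scaling and the mapping class group, only finitely many currents come from word metrics.
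\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, orientable surface with genus $g$, with $r\geq0$ boundary components, and with $\chi(\Sigma)<0$. Fix an interior point $p$ and write $\Gamma=\pi_1(\Sigma,p)$. All generating sets will be finite, closed under inversion, and will not contain the identity. A generating set $S$ gives each $h\in\Gamma$ a word length $|h|_S$, and also the conjugacy invariant lengths
$$\ell_S(h)=\min_{f\in\Gamma}|fhf^{-1}|_S,\qquad \|h\|_S=\lim_{k\to\infty}\frac{|h^k|_S}{k}.$$
The second is the \emph{stable word length}. A \emph{curve} is an immersed closed curve that is neither null-homotopic nor peripheral, and an \emph{arc} has its endpoints on $\partial\Sigma$. We say that a function on curves is \emph{dual to a current} if it equals the intersection number $\iota(\cdot,\mu)$ for some geodesic current $\mu$.

There is also a based intersection number. For a curve or arc $\alpha\subset\Sigma\setminus\{p\}$ with transverse self-intersections, let $\iota_p(h,\alpha)$ be the least number of times that a loop at $p$ representing $h$ crosses $\alpha$. We extend it linearly to finite, positively weighted collections of curves and arcs.

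A generating set is \emph{simple} if, up to inversion, it is represented by pairwise non-homotopic simple loops that meet only at $p$. For such a set $S$, and $3g+r>3$, Erlandsson \cite[Theorems 1.1 and 1.2]{Erl} constructed a weighted collection of curves and arcs $\lambda_S$ with $|\cdot|_S=\iota_p(\cdot,\lambda_S)$ and $\ell_S=\iota(\cdot,\lambda_S)$. The purpose of this paper is to find exactly the generating sets for which these statements hold.

The loops of a simple generating set cut $\Sigma$ into polygonal discs and once-holed polygons. A \emph{diagonal} of one of the discs is a path in it joining two non-adjacent corners, so it is a loop at $p$. We call a generating set \emph{polygonal} if it consists of a simple generating set together with all the diagonals of some (possibly none) of its complementary discs.

\begin{thm}\label{word}
For a generating set $S$ of $\Gamma$ the following are equivalent:
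\begin{enumerate}[(i)]
\item $S$ is polygonal.
\item There is a weighted collection $\lambda_S$ of curves and arcs on $\Sigma\setminus\{p\}$ such that $\iota_p(h,\lambda_S)=|h|_S$ for all $h\in\Gamma$.
\item $\ell_S$ is dual to a current.
\end{enumerate}
In this case a single collection $\lambda_S$, with weights in $\half\Z$, serves in both (ii) and (iii).
\end{thm}

\begin{remark}
Thus the theorems of \cite{Erl} do extend beyond simple generating sets, in contrast to the last sentence of \cite[Remark 1.5]{Erl}. For example, let $\Sigma$ be closed and let $S$ consist of all sides and diagonals of the standard $4g$-gon. Up to sign, its elements represent $4g+9g(g-1)/2$ non-zero homology classes. A simple generating set has at most $6g-3$ loops, so $\ell_S$ is not even the length function of a simple generating set.
\end{remark}

One might expect much more freedom for the stable word length, which extends continuously to the space of currents for every $S$, by Erlandsson, Parlier and Souto \cite{EPS}. Our main result says that the only new examples are rescalings.

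\begin{thm}\label{stable}
Let $S$ be a generating set of $\Gamma$. Then $\|\cdot\|_S$ is dual to a current if and only if there are a polygonal generating set $T$ and an integer $n\geq1$ such that
\begin{equation}\label{sandwich}
\{h\in\Gamma: |h|_T=n\}\ \subset\ S\ \subset\ \{h\in\Gamma:|h|_T\leq n\}.
\end{equation}
The current is then $\frac1n\lambda_T$.
\end{thm}

There are finitely many polygonal generating sets up to homeomorphism of $(\Sigma,p)$, and a current is determined by its intersection numbers (\cite{Ota}, see also Lemma \ref{crossratio}). Hence:

\begin{cor}
Up to scaling and the action of the mapping class group, only finitely many currents on $\Sigma$ are dual to a stable word length. \qed
\end{cor}

\noindent\textbf{Earlier work.}
Mart\'inez-Granado and Thurston \cite[Theorem A]{MT} proved that a function on multicurves on a closed surface is dual to a current if and only if it is additive and does not increase when an essential crossing is smoothed. They deduced that the length function of a filling embedded graph is dual to a half-integral multicurve \cite[Corollary C]{MT}. This extends Erlandsson's theorem on $\ell_S$, and is closely related to an older decomposition theorem of Schrijver \cite{Sch}. The Cayley graph of a polygonal generating set need not be planar, but it is a map graph in the sense of \cite{CGP}, and (i)$\Rightarrow$(iii) will follow quickly from Schrijver's theorem.

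What is new here is mainly the converse direction, in which the generating set is recovered from its lengths. As far as I know, no description of the generating sets with a dual current was available, for either $\ell_S$ or $\|\cdot\|_S$. For closed surfaces, Theorems \ref{word} and \ref{stable} identify exactly the generating sets that satisfy the smoothing criterion of \cite{MT}.

\medskip
Section \ref{background} contains background material. In Section \ref{sectionproof} we reduce both theorems to Proposition \ref{key} and then prove that proposition. The main idea is to use the Borsuk--Ulam theorem to find a preferred side of each leaf of the current, and a base point lying on all the preferred sides. One lemma needs a separate argument on the one-holed torus, which is given in Section \ref{torus}.

\section{Background}\label{background}

Identify the interior of $\Sigma$ with a finite area hyperbolic surface $\HH/\Gamma$, and write $\SI=\partial\HH$. Curves correspond to conjugacy classes of hyperbolic elements $h$, whose repelling and attracting fixed points we denote by $h^-$ and $h^+$. The pairs $(h^-,h^+)$ are dense in $\SI\times\SI$, and two non-trivial elements with a common fixed point lie in a common cyclic subgroup. Parabolic fixed points are called \emph{cusps}. We use the following standard facts about a generating set $S$ and its Cayley graph (see \cite[Chapters III.H and III.$\Gamma$]{BH}).

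\begin{enumerate}[(F1)]
\item The natural map from the Gromov boundary $\partial\Gamma$ onto $\SI$ is injective, except that it identifies the two fixed points of each parabolic element. If the endpoints of a sequence of bi-infinite geodesics in the Cayley graph converge to two distinct points of $\partial\Gamma$, then a subsequence converges to a geodesic joining these points.
\item Let $x\in\HH$, and suppose $h_kx\to\xi$ and $h_k^{-1}x\to\eta$ for distinct $\xi,\eta\in\SI$. Then $h_k$ is eventually hyperbolic, $(h_k^-,h_k^+)\to(\eta,\xi)$, and $|h_k|_S-\|h_k\|_S$ is bounded.
\item (Delzant \cite{Del}, see also the proof of \cite[III.$\Gamma$.3.17]{BH}.) There is $m\geq1$ such that, for each $h\neq1$, the element $h^m$ translates along a bi-infinite geodesic of the Cayley graph. In particular $m\|h\|_S$ is a positive integer.
\end{enumerate}

Call a hyperbolic element $u$ \emph{tight} if $|u|_S=\|u\|_S$. If $h$ is hyperbolic and $f$ is a vertex of the geodesic in (F3), then $f^{-1}h^mf$ is tight.

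As in \cite{Bon,Erl}, a \emph{current} is a $\Gamma$-invariant Radon measure $\mu$ on the space of unoriented geodesics of $\HH$. Arcs give currents supported on geodesics between cusps. For hyperbolic $h$, the number $\iota(h,\mu)$ is the measure of the set of geodesics crossing a half-open fundamental segment of the axis of $h$.

For a geodesic $w$, let $\sigma_w:\HH\cup\SI\to\{-1,0,1\}$ vanish on the closure of $w$ and take opposite non-zero values on its two sides. We say that $w$ \emph{separates} $x$ from $y$ if $\sigma_w(x)\sigma_w(y)=-1$. For $x,y\in\HH$ and $\xi\in\SI$ put
\begin{align*}
d(x,y)&=\half\int|\sigma_w(y)-\sigma_w(x)|\,d\mu(w),\\
B_\xi(x,y)&=\half\int\sigma_w(\xi)\big(\sigma_w(y)-\sigma_w(x)\big)\,d\mu(w).
\end{align*}
Here $d$ is the pseudo-metric of \cite{BIPP}. It is $\Gamma$-invariant and additive along hyperbolic geodesics. We have $|B_\xi|\leq d$ and $B_\xi(x,y)+B_\xi(y,z)=B_\xi(x,z)$. Consequently $B_{h^+}(x,hx)$ does not depend on $x$, and taking $x$ on the axis gives
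\begin{equation}\label{period}
\iota(h,\mu)=B_{h^+}(x,hx)\leq d(x,hx)\qquad\text{for all }x\in\HH,
\end{equation}
with equality on the axis.

The next lemma is a form of Otal's cross-ratio formula \cite{Ota}. We prove it because our currents have atoms.

\begin{lemma}\label{crossratio}
Let $u,h$ be hyperbolic elements with disjoint axes, oriented so that the geodesics $(u^-,h^+)$ and $(h^-,u^+)$ cross. Let $X$ be the set of geodesics separating $u^-,u^+$ from $h^-,h^+$. Then
$$\lim_{k\to\infty}\big(\iota(u^kh^k,\mu)-k\,\iota(u,\mu)-k\,\iota(h,\mu)\big)=2\mu(X).$$
\end{lemma}

\begin{proof}
Choose $q$ between the two axes such that the geodesics through $q$ have measure zero. Let $(x|y)$ be the measure of the geodesics separating $q$ from both $x$ and $y$.

For hyperbolic $f$, the geodesics other than the axis that end at $f^+$ have measure zero, because infinitely many disjoint $f$-translates of a fundamental domain for this family lie in a compact set. So \eqref{period} gives
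\begin{equation}\label{gromov}
\iota(f,\mu)=B_{f^+}(f^{-1}q,q)=d(q,fq)-2(f^{-1}q|f^+).
\end{equation}
For $f_k=u^kh^k$ we also have $d(q,f_kq)=d(q,u^kq)+d(q,h^kq)-2(u^{-k}q|h^kq)$. The expression in the lemma therefore equals
$$2\big[(u^{-k}q|u^+)+(h^{-k}q|h^+)-(u^{-k}q|h^kq)-(f_k^{-1}q|f_k^+)\big].$$
For large $k$ the axes of $u$ and $h$ contribute to none of these terms, and the geodesics that do contribute meet a fixed compact set. Moreover $f_k^{-1}q\to h^-$ and $f_k^+\to u^+$. By dominated convergence the limit is
$$2\int\big(\chi_w(u^-)-\chi_w(h^-)\big)\big(\chi_w(u^+)-\chi_w(h^+)\big)\,d\mu(w),$$
where $\chi_w(x)$ is $1$ if $w$ separates $x$ from $q$ and is $0$ otherwise. Up to a null set, the integrand is $1$ exactly on $X$. It would be $-1$ only if $w$ separated $u^-,h^+$ from $h^-,u^+$, which is impossible.
\end{proof}

Finally we recall Schrijver's theorem. For a finite graph $G$ embedded in a surface, let $m_G(\gamma)$ be the least number of crossings with $G$ of a closed curve that is freely homotopic to $\gamma$ and avoids the vertices.

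\begin{thm}[Schrijver \cite{Sch}, see also \cite{GS}]\label{schrijver}
Let $G$ be a graph embedded in a closed orientable surface, with all degrees even. Then there are closed curves $C_1,\dots,C_k$ such that $m_G(\gamma)=\sum_i\iota(\gamma,C_i)$ for every closed curve $\gamma$.
\end{thm}

\begin{cor}\label{eulerian}
Let $G\subset\Sigma$ be an embedded graph that meets $\partial\Sigma$ only in vertices of degree one, and whose other vertices have even degree. Then $m_G$ is dual to a current.
\end{cor}

\begin{proof}
If $r>0$, double $\Sigma$ and $G$ along $\partial\Sigma$. Folding the double onto $\Sigma$ shows that $m_G(\gamma)$ is unchanged for $\gamma\subset\Sigma$. Apply Theorem \ref{schrijver}, and make $\partial\Sigma$ and the non-trivial $C_i$ geodesic in a hyperbolic metric on the double. The pieces of the $C_i$ in the interior of $\Sigma$ are curves and arcs with the required intersection numbers.
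\end{proof}

\section{Proof of Theorems \ref{word} and \ref{stable}}\label{sectionproof}

\subsection{Constructing the current}

\begin{lemma}\label{existence}
If $T$ is polygonal, then $\ell_T$ is dual to a current.
\end{lemma}

\begin{proof}
Let $T$ come from a simple generating set $T_0$ and a family of complementary discs. Add a vertex in the middle of each loop of $T_0$. In each chosen disc add a vertex and join it to all the corners. This gives an embedded bipartite graph $G$ in which one class of vertices is $\{p\}$. The non-trivial elements represented by walks of length two from $p$ to $p$ are exactly the elements of $T$. Hence the shortest closed walk homotopic to a curve $\gamma$ has length $2\ell_T(\gamma)$.

Let $G^*$ be the dual graph, where the edges entering a once-holed face are continued disjointly to $\partial\Sigma$. Each complementary region of $G^*$ is a disc containing one vertex of $G$, so $m_{G^*}=2\ell_T$. Since $G$ is bipartite, Corollary \ref{eulerian} applies to $G^*$.
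\end{proof}

Note that if $\ell_S$ is dual to a current, then $\ell_S(h^k)=k\ell_S(h)$ for hyperbolic $h$, and therefore $\ell_S=\|\cdot\|_S$ on curves.

\subsection{The proof}

Suppose that $\|\cdot\|_S$ is dual to a current. By (F3) there is a least integer $n\geq1$ such that $n\|h\|_S\in\Z$ for all hyperbolic $h$. Let $\mu$ be the current with
\begin{equation}\label{normal}
\iota(h,\mu)=n\|h\|_S\qquad\text{for all hyperbolic }h,
\end{equation}
and let $d$ be its pseudo-metric. By the minimality of $n$, the integers \eqref{normal} generate $\Z/n\Z$.

\begin{prop}\label{key}
The current $\mu$ is a finite collection of curves and arcs with weights in $\half\Z$. There are a point $o\in\HH$, on no geodesic in the support of $\mu$, and a polygonal generating set $T$, such that $d(o,ho)=|h|_T$ for all $h\in\Gamma$ and \eqref{sandwich} holds.
\end{prop}

We first derive the theorems from this proposition.

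\begin{proof}[Proof of Theorem \ref{stable}]
Necessity is contained in Proposition \ref{key}. Conversely, \eqref{sandwich} implies that $|h|_S-\frac1n|h|_T$ is bounded. So $\|\cdot\|_S=\frac1n\|\cdot\|_T$, and Lemma \ref{existence} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{word}]
Lemma \ref{existence} gives (i)$\Rightarrow$(iii).

If (iii) holds, then $n=1$ in Proposition \ref{key}, so $S=T$ is polygonal. Any path from $o$ to $ho$ crosses every leaf of $\mu$ separating these points, and the geodesic segment crosses only these, once each. So the based intersection number of $h$ with $\mu$, taken at the image of $o$, is $d(o,ho)=|h|_S$. Now join $o$ by a path to the lift of $p$ that identifies $\Gamma$ with the deck group. An isotopy of $\Sigma$ that drags the image of $o$ along the projection of this path carries $\mu$ to a collection $\lambda_S$ as in (ii). This also proves the last assertion of the theorem.

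Finally assume (ii), with $\lambda_S=\sum t_i\alpha_i$. Regard $\alpha_i$ as a graph. By Corollary \ref{eulerian}, $m_i=m_{\alpha_i}$ is dual to a current. For hyperbolic $h$ we have
$$k\,m_i(h)=m_i(h^k)\leq\iota_p(h^k,\alpha_i)\leq k\,m_i(h)+O(1),$$
so $\|h\|_S=\sum t_im_i(h)$. It remains to show that $\ell_S(h)=\|h\|_S$.

Conjugate $h$ so that $h^m$ is tight. Then $\iota_p(h^m,\alpha_i)=m\cdot m_i(h)$ for each $i$. Lift a loop in general position realizing this number to the annulus $\HH/\langle h\rangle$, and resolve its double points, respecting the orientation. We get simple closed curves of which at least $m$ are essential, and each essential one crosses the preimage of $\alpha_i$ at least $m_i(h)$ times. So each essential one crosses it exactly $m_i(h)$ times, and the inessential ones miss it. The base point lies on an essential curve or is joined to one along inessential ones. Hence $\iota_p(h,\alpha_i)=m_i(h)$ for each $i$, and $|h|_S=\|h\|_S$.
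\end{proof}

The rest of the paper proves Proposition \ref{key}. We keep the notation $S,n,\mu,d$, and abbreviate $\iota(h,\mu)$ to $\iota(h)$.

\subsection{Looking for the base point}

Consider a box of geodesics $[a,b]\times[c,e]$ such that the geodesics ending at $a,b,c$ or $e$ have measure zero. This excludes only countably many points of $\SI$. Since axes are dense, the measure of the box is a limit of numbers $\mu(X)$ as in Lemma \ref{crossratio}, so it lies in $\half\Z$. Such boxes give a neighbourhood basis at each geodesic. Thus $\mu$ is a locally finite sum of atoms with weights in $\half\Z$.

We call these atoms \emph{walls}. They form finitely many orbits, since every geodesic of $\HH/\Gamma$ meets a fixed compact set. By local finiteness, each wall is either the axis of a hyperbolic element or joins two cusps. This proves the first sentence of Proposition \ref{key}. Note that a common endpoint of two distinct walls must be a cusp.

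Let $\A\subset\SI\times\SI$ be the closure of the set of pairs $(u^-,u^+)$ with $u$ tight. Part (ii) of the next lemma is a colouring bound in the spirit of Lov\'asz \cite{Lov}.

\begin{lemma}\label{borsuk}
\begin{enumerate}[(i)]
\item Each orbit of cusps contains a point $c$ with $(c,c)\in\A$.
\item If $g\geq1$ and sets $C_1,\dots,C_{2g}\subset\SI$ cover all points that are not cusps, then some $C_i$ contains two distinct points that form a pair in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take hyperbolic elements $h_k$ whose fixed points approach a cusp $c'$ from opposite sides. In $\partial\Gamma$ they converge to the two preimages of $c'$. By (F1), infinitely many of the geodesics given by (F3) pass through one vertex $f$. Then $c=f^{-1}c'$ works.

(ii) The homomorphisms $\phi:\Gamma\to\R$ that vanish on parabolic elements form a vector space of dimension $2g$, with norm $\max_{s\in S}\phi(s)$. Its unit sphere is covered by the $2g$ closed sets
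$$F_i=\{\phi:\ \phi(s)=1\text{ and }s^+\in C_i\text{ for some hyperbolic }s\in S\}.$$
By the Lusternik--Schnirelmann form of the Borsuk--Ulam theorem, some $F_i$ contains both $\phi$ and $-\phi$. So there are $s,t\in S$ with $\phi(s)=1$, $\phi(t)=-1$ and $s^+,t^+\in C_i$. They have no common positive power, whence $s^+\neq t^+$ and $s^-\neq t^-$. By (F2), $u_k=s^kt^{-k}$ is eventually hyperbolic and $(u_k^-,u_k^+)\to(t^+,s^+)$. It is tight, because $2k=\phi(u_k)\leq\|u_k\|_S\leq|u_k|_S\leq2k$.
\end{proof}

\begin{lemma}\label{sides}
Exactly one of the two open intervals of $\SI$ bounded by the endpoints of a wall $w$ contains both fixed points of a tight element.
\end{lemma}

\begin{proof}
If $u$ and $h$ are tight, then $\iota(u^kh^{\pm k})\leq k\,\iota(u)+k\,\iota(h)$ by \eqref{normal}. By Lemma \ref{crossratio}, no wall separates $u^\pm$ from $h^\pm$. This gives uniqueness.

For existence it suffices to find a pair of $\A$ in one of the intervals. If $r=0$, then $g\geq2$, and we apply Lemma \ref{borsuk}(ii) to the two intervals and the two endpoints. If $r>0$, Lemma \ref{borsuk}(i) gives such a pair unless all the cusps it provides are endpoints of $w$. In that case $r\leq2$, so $g\geq1$, and both endpoints of $w$ are cusps. Then Lemma \ref{borsuk}(ii) applies to the two intervals.
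\end{proof}

Let $J_w$ be the \emph{other} open interval, which contains no pair of $\A$. Let $D_w$ be the open half-plane bounded by $w$ that faces away from $J_w$. Call a cusp \emph{free} if it lies in no $J_w$. By Lemma \ref{borsuk}(i) there are at least $r$ free cusps. Using Lemma \ref{borsuk}(ii) when $r=0$, we see that in all cases
\begin{equation}\label{three}
\text{no three of the intervals }J_w\text{ cover }\SI.
\end{equation}

\begin{lemma}\label{basepoint}
There is a point $o\in\HH$ that lies in $D_w$ for every wall $w$.
\end{lemma}

\begin{proof}
First, any $x\in\HH$ lies in all but finitely many $D_w$. Otherwise, by local finiteness, a sequence of the closed intervals $\SI\setminus J_w$ shrinks to a point. Every tight element has a fixed point in each of them, so all tight elements have the same axis. This contradicts (F3).

Suppose $r>0$, and put a free cusp at $\infty$ in the upper half-plane. The non-vertical walls have bounded height, by periodicity and local finiteness, so high points lie in $D_w$ for all of them. The vertical walls form a discrete family. Their half-planes $D_w$ meet pairwise by Lemma \ref{sides}, and almost all contain a given point. So they have a vertical strip in common, and we take $o$ high in this strip.

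Suppose $r=0$. Every closed geodesic crosses a wall, so the complementary regions of the walls are bounded, and a ray from a point $x$ on no wall crosses infinitely many walls. One of these has $x\in D_w$, and then the ray ends in $J_w$. Hence the $J_w$ cover $\SI$. A finite subcover gives finitely many $D_w$ with bounded intersection $P$.

Any three of the $D_w$ meet. Otherwise the closures of the three intervals $J_w$ would cover $\SI$, and since distinct walls share no endpoint this would contradict \eqref{three}. By Helly's theorem in the Klein model, any finitely many $D_w$ meet. Since all but finitely many $D_w$ contain $P$, we are done.
\end{proof}

Fix such a point $o$ and let $\OO=\Gamma o$. For $x\in\HH\cup\SI$ let $W(x)$ be the set of walls separating $o$ from $x$. Thus $d(o,z)=\mu(W(z))$ for $z\in\OO$, and $W(\xi)=\{w:\xi\in J_w\}$ for $\xi\in\SI$. By local finiteness, only finitely many $J_w$ exceed any given size.

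The distance $d$ is integer valued on $\OO$. Indeed, $h\mapsto 2d(o,ho)\bmod 2$ is a homomorphism. By \eqref{gromov} it vanishes on the hyperbolic elements, and these generate $\Gamma$.

If $u$ is tight, then no wall separates $o$, or $u^ko$, from both fixed points of $u$. For $k\geq1$ a wall separating $o$ from $u^ko$ therefore crosses the axis of $u$. As $u$ maps the side containing $u^+$ into itself, that side is the one containing $u^ko$. Hence
\begin{equation}\label{tight}
W(u^ko)\subset W(u^+)\qquad\text{and}\qquad d(o,u^ko)=\iota(u^k)=n|u^k|_S.
\end{equation}

\begin{lemma}\label{lipschitz}
The function $e(h)=d(o,ho)-n|h|_S$ is bounded, and $e\leq0$.
\end{lemma}

\begin{proof}
Any sequence of distinct elements has a subsequence with $h_ko\to\xi$ and $h_k^{-1}o\to\eta$. Choose $f$ with $f^{-1}\eta\neq\xi$. By (F2) the axes of the $h_kf$ converge, and both $d(o,h_kfo)$ and $n|h_kf|_S$ stay within bounded distance of $\iota(h_kf)$. So $e$ is bounded.

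Suppose that its maximum $M$ is positive, and let $E=e^{-1}(M)$. For $h\in E$ let $x_h\in\SI$ be the endpoint of the ray from $o$ through $ho$. The intervals $J_w$ with $w\in W(ho)$ all contain $x_h$. Their union is an interval
$$N(h)=J_{a(h)}\cup J_{b(h)},$$
where $a(h),b(h)\in W(ho)$ are walls whose intervals reach farthest from $x_h$ to the left and to the right.

If $h,h'\in E$, then $W(ho)$ and $W(h'o)$ intersect, since otherwise $e(h^{-1}h')\geq2M$. In particular $x_{h'}\in N(h)$.

Given $h\in E$, Lemma \ref{sides} provides a tight $u$ with both fixed points outside the closure of $J_{a(h)}$. They are not both in $J_{b(h)}$, so we may assume $u^+\notin N(h)$. By \eqref{tight}, $W(u^ko)$ is disjoint from $W(ho)$ and $e(u^k)=0$. Hence $h'=u^{-k}h$ satisfies $e(h')\geq M$, that is, $h'\in E$. For large $k$ the point $x_{h'}$ is close to $u^-$. It therefore lies in $J_{b(h)}$, to the right of $J_{a(h)}$.

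Iterating, we get $h_0,h_1,\ldots\in E$ with all the points $x_i=x_{h_i}$ in $N(h_0)$. By \eqref{three} each $J_w$ meets $N(h_0)$ in a connected set. So $x_0<x_1<\cdots$ in $N(h_0)$, and $J_{a(h_i)}$ contains $x_i$ but no later $x_j$. Thus the walls $a(h_i)$ are distinct. On the other hand $x_0\in N(h_i)$, so $J_{a(h_i)}\supset[x_0,x_i]\supset[x_0,x_1]$ for all $i\geq1$. This contradicts local finiteness.
\end{proof}

In particular, $d$-bounded subsets of $\OO$ are finite. As $\Gamma$ is torsion free, distinct points of $\OO$ are at distance at least $1$.

\subsection{Finding the polygons}

Define
$$T=\{h\in\Gamma: d(o,ho)=1\}.$$
We do not know yet that $T$ generates. By an \emph{edge} we mean a hyperbolic segment joining two points of $\OO$ at $d$-distance $1$. An edge has no point of $\OO$ in its interior, so two distinct edges can meet only at a common endpoint or by crossing.

\begin{lemma}\label{polygons}
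If two edges cross, then their four endpoints are pairwise joined by edges. If $T$ generates $\Gamma$, then the edges crossed by no other edge project to a simple generating set, from which $T$ is obtained by adding all diagonals of some complementary discs.
\end{lemma}

\begin{proof}
Let $[y_1,y_3]$ and $[y_2,y_4]$ cross at $q$. We have $d(y_i,q)+d(q,y_j)\geq1$ for $i\neq j$, and the four distances $d(y_i,q)$ add up to $2$. So they all equal $\half$. Let $K=\{y\in\OO:d(y,q)=\half\}$. Any two points of this finite set are joined by an edge, which proves the first claim. By the triangle inequality, no point of $\OO$ is closer than $\half$ to $q$.

Let $y,y'\in K$ and let $x$ lie in the hyperbolic triangle $qyy'$. Extend $[y,x]$ until it meets $[q,y']$. Additivity and the triangle inequality give
$$d(y,x)+d(x,y')\leq d(y,q)+d(q,y')=1.$$
So $x\in\OO$ only if $x\in\{y,y'\}$. Hence the convex hull $P$ of $K$ is a polygon whose vertex set is $K=P\cap\OO$.

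Call an edge \emph{central} if it contains a point at $d$-distance $0$ from $q$. The endpoints of a central edge lie in $K$. An edge crossing a central edge is central, because the crossing point is at distance $\half$ from the endpoints. The two original edges are central diagonals of $P$, and any two diagonals of a convex polygon are connected by a chain of crossing diagonals. So all diagonals of $P$ are central.

An edge crossing a side of $P$ would enter the triangle bounded by that side and the two short diagonals adjacent to it. It would then have to cross a diagonal. So it would be central and have both endpoints in $K$, which is absurd. Thus the sides of $P$ are not crossed, and the edges meeting the interior of $P$ are exactly its diagonals.

The uncrossed edges project to simple loops that meet only at the image of $o$, which we move to $p$ by an isotopy as before. Every other edge is a diagonal of a polygon $P$ as above. So these loops generate if $T$ does, and the interior of each $P$ projects to one of their complementary discs.
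\end{proof}

\subsection{Tracks and bottlenecks}

Call a point of $\SI$ \emph{generic} if it is neither a cusp nor an endpoint of a wall. For distinct generic $\eta,\xi$, let $I(\eta,\xi)$ be the set of points of $\OO$ that no wall separates from both $\eta$ and $\xi$. Every $z\in I(\eta,\xi)$ satisfies $W(z)\subset W(\eta)\cup W(\xi)$. The \emph{level} of $z\in\OO$ is
$$B_\xi(o,z)=d(o,z)-2\mu\big(W(z)\setminus W(\xi)\big)\in\Z.$$

A \emph{track} from $\eta$ to $\xi$ is a sequence $(h_jo)_{j\in\Z}$ converging to $\eta$ and $\xi$ at its two ends, such that $h_j^{-1}h_{j+1}\in S$ and the level increases by $n$ at each step. By Lemma \ref{lipschitz} a step has $d$-length at most $n$. So $(h_j)$ is a geodesic in the Cayley graph of $S$, and a track crosses walls only towards $\xi$. In particular a track lies in $I(\eta,\xi)$.

\begin{lemma}\label{tracks}
For all distinct generic $\eta,\xi$ and every integer $l$, some track from $\eta$ to $\xi$ has a point of level $l$.
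\end{lemma}

\begin{proof}
Let $R(\eta,\xi)\subset\Z/n\Z$ be the set of residues of levels of tracks. The level of a fixed point of $\OO$ is unchanged under small changes of $\xi$. By (F1) it follows that $R(\eta',\xi')\subset R(\eta,\xi)$ for all generic pairs $(\eta',\xi')$ close enough to $(\eta,\xi)$.

If the axis of a hyperbolic element $f$ is not a wall, the geodesic in (F3) gives a track from $f^-$ to $f^+$. Indeed, over $m\|f\|_S$ steps the level increases by $\iota(f^m)=nm\|f\|_S$. Such axes are dense, so $R(\eta,\xi)$ is never empty.

Choose a pair at which $R$ has least cardinality. Then $R$ takes a constant value $R_0$ on the generic pairs in an open neighbourhood $U$ of this pair, and we may assume that $U$ contains no wall. If $(f^-,f^+)\in U$, then $f$ maps tracks from $f^-$ to $f^+$ to such tracks and raises levels by $\iota(f)$. So $R_0+\iota(f)=R_0$.

Now let $h$ be any hyperbolic element. Choose a hyperbolic $u$ with a different axis and with $(u^-,u^+)\in U$, and fix $k$ with $(u^{-k}h^-,u^kh^+)\in U$. As $j\to\infty$, the axes of $f_j=u^kh^ju^k$ converge to this geodesic. Let $q$ be a point on it that lies on no wall. For large $j$ the axis of $f_j$ meets the complementary region of the walls containing $q$, so
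$$\iota(f_j)=d(q,f_jq)=d(x,h^jy),\qquad\text{where }x=u^{-k}q,\ y=u^kq.$$
Finitely many walls separate $y$ from $hy$, and none of them ends at $h^-$. Hence for large $j$
$$\iota(f_{j+1})-\iota(f_j)=d(h^{-j}x,hy)-d(h^{-j}x,y)=B_{h^-}(hy,y)=\iota(h).$$
So $R_0$ is invariant under adding $\iota(h)$. These numbers generate $\Z/n\Z$, so $R_0=\Z/n\Z$. By minimality, the same holds for every pair.
\end{proof}

For $z,z'\in\OO$ write $z\preceq z'$ if every wall separating them has $\eta$ on the side of $z$. This partial order depends only on $\eta$. If $z\preceq z'$ and $z'\in I(\eta,\xi)$, then $z\in I(\eta,\xi)$ and the level of $z'$ exceeds that of $z$ by $d(z,z')$.

Call $z\in I(\eta,\xi)$ a \emph{bottleneck} of $(\eta,\xi)$ if it is comparable with every point of $I(\eta,\xi)$. This notion is $\Gamma$-equivariant and symmetric in $\eta$ and $\xi$. The point $o$ is a bottleneck exactly when $W(\eta)\cap W(\xi)=\emptyset$ and every $z\in I(\eta,\xi)$ satisfies $W(z)\subset W(\eta)$ or $W(z)\subset W(\xi)$.

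\begin{lemma}\label{bottleneck}
For every generic $\xi$ there is a generic $\eta$ such that $o$ is a bottleneck of $(\eta,\xi)$.
\end{lemma}

\begin{proof}
It suffices to find $\eta$ such that every $J_w$ containing $\eta$ is disjoint from every $J_v$ containing $\xi$, since then no $W(z)$ contains both $w$ and $v$. If there are two free cusps, take any generic $\eta$ that they separate from $\xi$.

Suppose $g\geq2$. The union $N$ of the intervals $J_v$ containing $\xi$ is a union of at most two of them. The union $N'$ of all $J_w$ meeting $N$ is then connected, and is a union of at most four of them. By Lemma \ref{borsuk}(ii), $N'$ misses a point $\zeta$ that is not a cusp. Two distinct walls cannot both end at $\zeta$, so $\SI\setminus N'$ is a non-degenerate interval. Take $\eta$ in it.

The only case left is $g=r=1$ with exactly one free cusp. It is treated in Section \ref{torus}.
\end{proof}

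\begin{proof}[Proof of Proposition \ref{key}]
Let $y=ho$ with $h\neq1$. We claim that $o$ and $y$ are both bottlenecks of some pair $(\eta,\xi)$, with $o\preceq y$.

Choose a generic $\xi'$ close to the endpoint of the ray from $o$ through $y$, so that $W(y)\subset W(\xi')$. By Lemma \ref{bottleneck}, $o$ is a bottleneck of some $(\eta,\xi')$. Then $o\preceq y$ and $y\in I(\eta,\xi')$. By the same lemma, translated by $h$, the point $y$ is a bottleneck of some $(\eta,\xi)$. Since $o\preceq y$, we have $o\in I(\eta,\xi)$. Let $z\in I(\eta,\xi)$. If $y\preceq z$, then $o\preceq z$. If $z\preceq y$, then $z\in I(\eta,\xi')$, so $z$ is again comparable with $o$. This proves the claim.

The levels of $o$ and $y$ are $0$ and $d(o,y)$. If $d(o,y)\geq2$, Lemma \ref{tracks} gives $z\in I(\eta,\xi)$ of level $1$. Then $o\preceq z\preceq y$, so $d(o,z)=1$ and $d(z,y)=d(o,y)-1$. By induction, $T$ generates $\Gamma$ and $d(o,ho)=|h|_T$. By Lemma \ref{polygons}, $T$ is polygonal.

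Lemma \ref{lipschitz} gives $|s|_T\leq n$ for $s\in S$. Finally suppose $|h|_T=n$. By Lemma \ref{tracks}, some track has consecutive points of levels $0$ and $n$. A bottleneck is the only point of $I(\eta,\xi)$ at its level, so these points are $o$ and $ho$. Hence $h\in S$.
\end{proof}

\section{The one-holed torus}\label{torus}

We finish the proof of Lemma \ref{bottleneck}, using only the results that precede it. Assume that $g=r=1$ and that there is exactly one free cusp. Put it at $\infty$ in the upper half-plane, with stabilizer generated by $\beta:x\mapsto x+1$. Each wall $w$ is either \emph{vertical}, in which case $J_w$ is a half-line, or \emph{bounded}, in which case $J_w$ is a bounded interval of $\R$. Call a bounded wall \emph{outer} if $J_w$ is maximal under inclusion among all the intervals $J_v$.

For $z=ho$ put $c_z=h\infty$. No wall separates $z$ from $c_z$, so
\begin{equation}\label{cusp}
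c_z\in J_w\ \Longrightarrow\ w\in W(z)\ \Longrightarrow\ c_z\in\overline{J_w}.
\end{equation}
The set $W(ho)$ consists of vertical walls if and only if $h^{-1}\infty$ is free, that is, if and only if $h\in\langle\beta\rangle$. Note also that $v\in W(z)$ and $J_w\supset J_v$ imply $w\in W(z)$.

\begin{lemma}\label{onearc}
We have $d(o,\beta o)=1$.
\end{lemma}

\begin{proof}
Take generic $\eta$ far to the left and $\xi$ far to the right. By Lemma \ref{tracks} there is $z\in I(\eta,\xi)$ of level $1$. Bounded walls have uniformly bounded Euclidean diameter. If $W(z)$ contained one, then $z$ would be within bounded Euclidean distance of $\eta$ or $\xi$. Its level would be $\pm d(o,z)$, which is large in absolute value. So $z=\beta^ko$ for some $k$, and its level is $k\,d(o,\beta o)$.
\end{proof}

Since an arc has two ends, $\mu$ contains exactly one arc, and it has weight $\half$. Let $a_j$, $j\in\Z$, be the vertical walls from left to right, with $o$ between $a_0$ and $a_1$. Let $e_j\in\R$ be the foot of $a_j$, so that $e_{j+2}=e_j+1$. The cusp $e_0$ is not free, so outer walls exist.

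By a \emph{step towards} a generic point $\xi$ we mean an element $t\in T$ with $W(to)\subset W(\xi)$.

\begin{lemma}\label{shield}
Let $\xi$ be generic and let $v$ be a bounded wall with $\xi\notin J_v$.
\begin{enumerate}[(i)]
\item If $v$ is outer, then Lemma \ref{bottleneck} holds for $\xi$, and there is a step towards $\xi$.
\item If exactly one wall $w$ has $J_w\supsetneq J_v$, and $w$ is bounded and has weight $\half$, then there is a step towards $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume that $J_v$ lies to the left of $\xi$. Take a generic $\eta<e_0$ to the left of $J_v$, so far that no interval $J_w$ contains both $\eta$ and $J_v$. Then $W(\eta)\cap W(\xi)=\emptyset$.

Let $z\in I(\eta,\xi)$. Then $v\notin W(z)$, so $c_z\notin J_v$ by \eqref{cusp}. If $c_z=\infty$, then $z=\beta^ko$, and $W(z)$ lies in $W(\eta)$ or $W(\xi)$ according to the sign of $k$. If $c_z$ lies to the right of $J_v$, then \eqref{cusp} shows that $W(z)$ misses $W(\eta)$, so $W(z)\subset W(\xi)$. If $c_z$ lies to the left of $J_v$, then every $w\in W(z)\cap W(\xi)$ has $J_w\supsetneq J_v$. In case (i) this gives $W(z)\subset W(\eta)$, and in case (ii) it shows that $z$ has level at most $\half$.

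So $o$ is a bottleneck in case (i). In both cases the point of level $1$ provided by Lemma \ref{tracks} satisfies $W(z)\subset W(\xi)$, and gives a step.
\end{proof}

\begin{lemma}\label{boundedstep}
For some $t\in T$, the set $W(to)$ consists of bounded walls.
\end{lemma}

\begin{proof}
Suppose not. We first show that $T=\{\beta^{\pm1}\}$. Any other $t\in T$ has $W(to)=\{a_i,w\}$ with $i\in\{0,1\}$ and $w$ bounded. By symmetry let $i=0$, and put $z=to$. Then $z$ is separated from $o$ by $\{a_0,w\}$ and from $\beta^{-1}o$ by $\{a_{-1},w\}$. Applying our assumption to $t^{-1}$ and $t^{-1}\beta^{-1}$, we see that each of these two sets contains a wall ending at $c_z\neq\infty$. As $e_0\neq e_{-1}$, the wall $w$ ends at $c_z$. Hence $t^{-1}w$ is the vertical wall in $W(t^{-1}o)$, which is $a_0$ or $a_1$.

Let $q$ be a high point between $a_{-1}$ and $a_0$. Then $W(q)=\{a_0\}$, $W(\beta q)=\{a_1\}$ and $W(t^{-1}q)=\{t^{-1}w\}$. So one of $t$ and $t\beta$ moves $q$ by $d$-distance zero. This element has $d$-bounded orbits and is therefore trivial, a contradiction.

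Thus $T=\{\beta^{\pm1}\}$, and there is no step towards any point of $(e_{-1},e_2)$. By Lemma \ref{shield}(i), every outer wall $w$ has $J_w\supset(e_{-1},e_2)$, an interval of length more than $1$. A translate $\beta^kw$ is again outer whenever its interval meets $(e_0,e_1)$. So the translate whose right endpoint is in $(e_0,e_2]$ ends at $e_2$, and the one whose left endpoint is in $[e_{-1},e_1)$ ends at $e_{-1}$. Hence $w$ joins two of the feet, and forms an ideal triangle with two vertical walls.

Let $f\in\Gamma$ map $a_1$ to $a_0$. Then $f\infty=e_0$ and $f^{-1}\infty=e_1$, so the cusps joined to $\infty$ by a wall are the points $\beta^kf^{\pm1}\infty$. Going around the triangle gives a relation
$$\beta^{k_1}f^{\pm1}\beta^{k_2}f^{\pm1}\beta^{k_3}f^{\pm1}\beta^{k_4}=1,$$
in which $f$ has odd exponent sum. But $\beta$ and $f$ are non-commuting elements of a free group, so they satisfy no non-trivial relation.
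\end{proof}

\begin{lemma}\label{generates}
The set $T$ generates $\Gamma$.
\end{lemma}

\begin{proof}
We claim that there is a step towards every generic $\xi$. Let $t$ be as in Lemma \ref{boundedstep}. If $t$ is not such a step, some $v\in W(to)$ has $\xi\notin J_v$. Since $W(to)$ has weight $1$ and contains every $w$ with $J_w\supset J_v$, one of the two cases of Lemma \ref{shield} applies to $v$. This proves the claim.

By equivariance we can iterate. From any point of $\OO$ we obtain an infinite path of edges that crosses walls only towards $\xi$, and hence converges to $\xi$. So any two components of the graph of edges contain bi-infinite paths with linked endpoints. These paths intersect, and by Lemma \ref{polygons} the two components coincide.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{bottleneck}]
By Lemma \ref{shield}(i), it suffices to show that no point $\xi$ lies in $J_w$ for all outer walls $w$. Suppose there is such a point. As these intervals are not nested, their sizes are bounded below, so there are finitely many of them. List all the maximal intervals from left to right as $J_1,\dots,J_N$, with walls $w_1=a_0,\,w_2,\dots,w_N=a_1$. Since $J_2,\dots,J_{N-1}$ contain $\xi$, every $J_i$ is contained in $J_1\cup J_2\cup J_{N-1}\cup J_N$. We claim:
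\begin{enumerate}[(a)]
\item For each $t\in T$, the set $W(to)$ contains one of $w_1,w_2,w_{N-1},w_N$.
\item At most six of the walls $w_i$ occur in the sets $W(to)$, $t\in T$.
\end{enumerate}

Suppose $t\in T$ is parabolic, with fixed point $c$. The walls ending at $c$ contribute at least $k$ to $d(o,t^ko)\leq k$. So no other wall separates $o$ from $t^ko$, for any $k\geq1$. Hence $c$ is free and $t=\beta^{\pm1}$, and the only $w_i$ in $W(to)$ is $w_1$ or $w_N$.

Suppose $t\in T$ is hyperbolic. Then $\iota(t)=1=d(o,to)$. By \eqref{period}, applied to $t$ and $t^{-1}$, each $v\in W(to)$ crosses the axis of $t$ and has $t^+\in J_v$. Every wall in $W(t^+)$ has the form $t^kv$ with $k\geq0$ and $v\in W(to)$, and $J_{t^kv}\subset J_v$. So $w_i\in W(to)$ if and only if $t^+\in J_i$. There are at most two such indices, they are consecutive, and one of them is $1$, $2$, $N-1$ or $N$. This proves (a) and (b).

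Two neighbours $z,z'$ of $o$ in the Cayley graph of $T$ are adjacent if $W(z)$ and $W(z')$ share a wall. So (a) implies that
\begin{equation}\label{four}
\text{the neighbours of $o$ are covered by four cliques containing $o$.}
\end{equation}

We now describe this Cayley graph. Moving $o$ vertically upwards crosses no wall and does not change $T$. Once $o$ is high enough, the edges $[\beta^ko,\beta^{k+1}o]$ are the only ones that rise above the height of $o$. So they are uncrossed, and $\beta$ bounds a once-punctured monogon. By Lemmas \ref{polygons} and \ref{generates}, the uncrossed edges cut the rest of the surface into discs. Gluing these along a spanning tree of their dual graph gives a single disc. By an Euler characteristic count it is a pentagon, whose sides are $\beta$ and two other loops, each appearing twice. All other elements of $T$ are diagonals of this pentagon.

The lifts of the pentagon tile a simply connected region and have all their vertices on its boundary. So they are glued in the pattern of a tree, and every clique of the Cayley graph lies in a single lift. The point $o$ is a vertex of five lifts. Since $T$ is polygonal, there are five possibilities for the diagonals that belong to $T$.
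\begin{itemize}
\item \emph{None.} Then $o$ has $6$ neighbours and lies in no triangle.
\item \emph{One.} Then $o$ has $8$ neighbours and lies in three triangles, so four cliques cover at most $7$ neighbours.
\item \emph{Two that do not cross.} Then $o$ has $10$ neighbours, and each clique covers at most two.
\item \emph{All five.} Then each of the five lifts at $o$ contains a diagonal at $o$ that lies in no other lift.
\item \emph{One, together with both diagonals of the quadrilateral that it cuts off.}
\end{itemize}
The first four cases contradict \eqref{four}.

In the last case $o$ lies in seven maximal cliques, four with four vertices and three with three, and each triangle lies in only one maximal clique. Choose a triangle $o,z,z'$ in each of the seven. The set $W(z)\cap W(z')$ has weight $\half$, so it is a single wall, and this wall is one of the $w_i$. If two of the triangles gave the same wall, their union would be a clique. So we get seven distinct walls, contradicting (b).
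\end{proof}

\end{document}
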